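# Entropy of finite-memory sources near reducible models

Claude

*Autonomous unpublished manuscript*

## 0 Introduction

Since Blackwell [5], a basic question about a hidden Markov chain has been how its entropy rate depends on its parameters. The same question arises for the mean entropy of the finitely correlated states of Fannes, Nachtergaele and Werner [9], which are the quantum analogues of these chains. Under positivity assumptions, Han and Marcus [10] proved that the entropy rate is analytic. Much less is known when some transition probabilities vanish, and in particular near reducible models, where the mixing time is unbounded. This article determines the order of the modulus of continuity on the whole parameter space. In the classical case it also determines the leading singularity at every point.

Let us fix some notation. Let $A$ and $B$ be Hilbert spaces of finite dimensions $d$ and $b$, the *output* and the *memory*. A *stationary model* is a pair $(E,\rho)$, where $E$ is a quantum channel from $B$ to $A\otimes B$ and $\rho$ is a state fixed by $\mathrm{tr}_A\circ E$. Applying $E$ to the memory $n$ times, starting from $\rho$, produces a state $\omega_n$ on $A^{\otimes n}$. The mean entropy is
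$$s(E,\rho)=\lim_{n\to\infty}S(\omega_n)/n .$$

The classical case is given by a set $\mathcal S$ of $b$ states, an alphabet $\mathcal A$ of $d$ letters, a kernel $M(i,a,j)$ and a stationary probability vector $\pi$. Here $M(i,a,j)$ is the probability that the state $i$ emits $a$ and moves to $j$. Step $n$ leads from $X_{n-1}$ to $X_n$ and emits $Y_n$. The mean entropy is then the entropy rate $h(M,\pi)$ of $(Y_n)$. We consider two problems.

(i) Find the modulus of continuity of $s$, with no mixing or positivity assumption.

(ii) Find the leading behaviour of $h(M_t,\pi_t)$ as $t\to0^+$ for an arbitrary smooth family.

For (i), approximation by block entropies, which goes back to Birch [4], combines with Fannes' inequality [8] to give the Hölder exponent $1/2$. Continuity in Ornstein's distance or in its quantum version [7] gives no uniform bound, because that distance is not uniformly continuous in the parameters (see 2.3). The entropy rate is also a Lyapunov exponent. However, results such as [2] and [15] concern independent factors, and give Hölder or log-Hölder moduli which depend on the base point.

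Problem (ii) has been solved for special families. Han and Marcus [11] obtain an expansion to all orders when every matrix $M_0(\cdot,a,\cdot)$ has rank at most one. Nair, Ordentlich and Weissman [16] and Peres and Quas [17] treat a chain with rare transitions observed through a memoryless channel. We know of no earlier general answer to either problem.

Put $g(x)=(1+x)\log(1+x)-x\log x$. This function is increasing, and $g(x)\sim x\log(1/x)$ as $x\to 0$. Our first result is the following.

**Theorem 0.1** *Let $(E,\rho)$ and $(E',\rho')$ be stationary models on the same spaces. If $\frac12\|E-E'\|_\diamond\le\varepsilon$ and $\frac12\|\rho-\rho'\|_1\le\eta$, then*
$$|s(E,\rho)-s(E',\rho')|\le 2(\varepsilon+\eta)\log(bd)+g(\varepsilon).$$

Neither the coefficient of $\varepsilon\log(1/\varepsilon)$ nor that of $\varepsilon\log b$ can be lowered, and $\eta$ cannot be omitted. Theorem 2.1 is a finite-length version which needs no stationarity.

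For (ii), consider classical stationary models $(M_t,\pi_t)$, for small $t\ge0$, such that
$$M_t=M+t\dot M+O(t^2),\qquad \pi_t=\pi+O(t).\tag{0.1}$$
The condition on $\pi_t$ is automatic for an analytic family having a unique stationary vector for $t>0$ (Lemma 2.1). Let $P$ be the law of $(Y_n)_{n\in\mathbf Z}$ at $t=0$. Let $P_i^-$ be the law of the past outputs given that the present state is $i$, for $\pi(i)>0$. Let $P_j$ be the law of the outputs of $M$ started at $j$. Inserting one forbidden transition at step $0$ gives a finite positive measure on $\mathcal A^{\mathbf Z}$:
$$\Theta=\sum_{M(i,a,j)=0}\pi(i)\,\dot M(i,a,j)\;P_i^-\otimes\delta_a\otimes P_j .$$

**Theorem 0.2** *Assume (0.1), and let $c$ be the mass of the part of $\Theta$ which is singular with respect to $P$. Then*
$$h(M_t,\pi_t)=h(M,\pi)+c\,t\log(1/t)+O(t).$$
*In particular, $h(M_t,\pi_t)-h(M,\pi)=O(t)$ if and only if $\Theta$ is absolutely continuous with respect to $P$.*

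The limit $M$ may be reducible or periodic, may have transient states, and may have distinct components with the same output law.

We prove Theorem 0.1 by changing one step at a time, as Leung and Smith [14] did for memoryless channels, and applying the argument of Alicki, Fannes and Winter [1], [20] to each change. The difficulty is that one step can influence the output for an arbitrarily long time. We show that, up to a bounded error, this influence on the entropy is linear in the state of the memory. The linear terms may be very large. Their consecutive differences are bounded, however, and summation by parts leaves only these differences. They play the role of the solution of the Poisson equation in the perturbation theory of Markov chains (cf. [18]).

The same computation reduces Theorem 0.2 to measuring what the output reveals about a single rare transition. We evaluate this with finite Markov chains on sets of states. We do not determine the coefficient of $t\log(1/t)$ for quantum models.

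## Contents

1. Channels with a small input
2. The continuity bound
3. Hidden Markov chains

## 1 Channels with a small input

### 1.1 Notations and standard facts

Logarithms are natural. All Hilbert spaces have finite dimension, and a channel is a completely positive trace-preserving map. We write $S$ for the von Neumann entropy, $S(A|C)=S(AC)-S(C)$ for the conditional entropy, $D$ for the relative entropy and $H_2$ for the binary entropy. We use the following facts (cf. [19]).

(S1) The relative entropy of two states is nonnegative, and does not increase under a channel.

(S2) $S(A|C)$ is a concave function of the state, and $|S(A|C)|\le\log\dim A$.

(S3) $0\le S((1-\lambda)\sigma+\lambda\tau)-(1-\lambda)S(\sigma)-\lambda S(\tau)\le H_2(\lambda)$.

The next lemma is the argument of [1], in the form given in [20].

**Lemma 1.1** *Let $\Phi$ be a function on states, with values in an interval of length $\Gamma$, which satisfies the inequalities (S3) in place of $S$. If $\frac12\|\sigma-\sigma'\|_1\le\varepsilon$, then $|\Phi(\sigma)-\Phi(\sigma')|\le\varepsilon\Gamma+g(\varepsilon)$.*

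**Proof:** We may assume that the distance equals $\varepsilon>0$. Write $\sigma'-\sigma=\varepsilon(\tau_+-\tau_-)$ with states $\tau_\pm$, and put
$$\sigma_*=\frac{\sigma+\varepsilon\tau_+}{1+\varepsilon}=\frac{\sigma'+\varepsilon\tau_-}{1+\varepsilon}.$$
Since $(1+\varepsilon)H_2(\varepsilon/(1+\varepsilon))=g(\varepsilon)$, we get
$$\Phi(\sigma')+\varepsilon\Phi(\tau_-)\le(1+\varepsilon)\Phi(\sigma_*)\le\Phi(\sigma)+\varepsilon\Phi(\tau_+)+g(\varepsilon).$$
The other inequality follows by symmetry. ∎

### 1.2 The linear part of the output entropy

Let $N$ be a channel from $B$ to $Q$, with $\dim B\le b$ and with $Q$ of any dimension. Put $\tau=N(\mathbf 1/\dim B)$. Every output of $N$ is supported on the support of $\tau$. Taking the logarithm on that support, we define a Hermitian operator on $B$ by
$$u_N=-N^*(\log\tau).$$

**Lemma 1.2** *Let $\sigma$ be a state on $CB$, where $C$ is any system, and let $\tilde\sigma=(\mathrm{id}\otimes N)(\sigma)$. Then*
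$$0\le \mathrm{tr}(\sigma_Bu_N)-S(Q|C)_{\tilde\sigma}\le2\log b .$$
*If $C$ is trivial, the upper bound can be replaced by $\log b$.*

**Proof:** The middle term equals $D(\tilde\sigma\|\sigma_C\otimes\tau)$. By (S1), it lies between $0$ and
$$D(\sigma\|\sigma_C\otimes\mathbf 1/\dim B)=\log\dim B-S(B|C)_\sigma .$$
Apply (S2), or use $S(B)\ge0$ when $C$ is trivial. ∎

## 2 The continuity bound

### 2.1 An exact formula

Let $B_0,\dots,B_n$ have dimension at most $b$, and let $A_1,\dots,A_n$ have dimension at most $d$. A *sequential model* consists of a state $\rho_0$ on $B_0$ and of channels $E_k$ from $B_{k-1}$ to $A_kB_k$. We put $T_k=\mathrm{tr}_{A_k}\circ E_k$ and $\rho_k=T_k\rho_{k-1}$, and we denote by $\omega$ the resulting state on $A_1\cdots A_n$. Consider a second model on the same spaces, marked with primes, and put $\Delta_k=\rho_k'-\rho_k$.

Let $N_k$ be the channel from $B_k$ to $Q_k=A_{k+1}\cdots A_n$ obtained by applying $E_{k+1},\dots,E_n$ and discarding $B_n$. Put
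$$u_k=u_{N_k},\qquad v_k=u_{k-1}-T_k^*u_k .$$
Note that $u_n=0$. For $k\ge1$, put $R_k=A_1\cdots A_{k-1}$, and for a state $\sigma$ on $R_kA_kB_k$ set
$$\Phi_k(\sigma)=S(A_kQ_k|R_k)_{(\mathrm{id}\otimes N_k)\sigma}-\mathrm{tr}(\sigma_{B_k}u_k).$$
For a state $\sigma$ on $B_0$, set $\Phi_0(\sigma)=S(N_0\sigma)-\mathrm{tr}(\sigma u_0)$.

Finally, let $\sigma_k'$ be the state on $A_1\cdots A_kB_k$ after $k$ steps of the second model, with $\sigma_0'=\rho_0'$. Let $\sigma_k=(\mathrm{id}\otimes E_k)(\sigma'_{k-1})$ be the state obtained when only the last of these steps is taken from the first model.

**Proposition 2.1** *We have*
$$S(\omega')-S(\omega)=\Phi_0(\rho_0')-\Phi_0(\rho_0)+\sum_{k=1}^n\Big(\Phi_k(\sigma_k')-\Phi_k(\sigma_k)+\mathrm{tr}(\Delta_{k-1}v_k)\Big).\tag{2.1}$$
*Moreover:*

(i) *$\Phi_k$ satisfies the hypotheses of Lemma 1.1, with $\Gamma=2\log(bd)$ for $k\ge1$ and $\Gamma=\log b$ for $k=0$.*

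(ii) *The operator norm of $v_k$ is at most $\log(bd)$.*

**Proof:** Put $S_k=S((\mathrm{id}\otimes N_k)\sigma_k')$, so that $S_n=S(\omega')$. We have $(\mathrm{id}\otimes N_k)\sigma_k=(\mathrm{id}\otimes N_{k-1})\sigma'_{k-1}$. The states $\sigma_k'$ and $\sigma_k$ have the same marginal on $R_k$, and their marginals on $B_k$ differ by
$$\rho_k'-T_k\rho'_{k-1}=\Delta_k-T_k\Delta_{k-1}.$$
Hence
$$S_k-S_{k-1}=\Phi_k(\sigma_k')-\Phi_k(\sigma_k)+\mathrm{tr}(\Delta_ku_k)-\mathrm{tr}(\Delta_{k-1}T_k^*u_k).$$
Also $S_0-S(\omega)=\Phi_0(\rho_0')-\Phi_0(\rho_0)+\mathrm{tr}(\Delta_0u_0)$. Adding these equalities and using $u_n=0$ gives (2.1).

Let us prove (i). By (S2), $\Phi_k$ is concave. Its defect from being affine is at most $H_2(\lambda)$, by the upper bound in (S3) for $S(R_kA_kQ_k)$ and the lower bound for $S(R_k)$. Furthermore,
$$\Phi_k(\sigma)=S(A_k|R_k)+\big(S(Q_k|R_kA_k)-\mathrm{tr}(\sigma_{B_k}u_k)\big).$$
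By (S2) and Lemma 1.2, this lies in $[-\log d-2\log b,\ \log d]$. The case $k=0$ follows from (S3) and the last sentence of Lemma 1.2.

For (ii), let $\sigma$ be a state on $B_{k-1}$, and compute entropies in the state $N_{k-1}\sigma$ on $A_kQ_k$. Its marginal on $Q_k$ is $N_kT_k\sigma$. By Lemma 1.2, both
$$\mathrm{tr}(\sigma u_{k-1})-S(A_kQ_k)\qquad\text{and}\qquad\mathrm{tr}(\sigma T_k^*u_k)-S(Q_k)$$
lie in $[0,\log b]$. Therefore $|\mathrm{tr}(\sigma v_k)|\le\log b+|S(A_k|Q_k)|\le\log(bd)$. ∎

### 2.2 Proof of Theorem 0.1

Put $\varepsilon_k=\frac12\|\sigma_k'-\sigma_k\|_1$ and $\eta_k=\frac12\|\Delta_k\|_1$. By the definition of the diamond norm, $\varepsilon_k\le\frac12\|E_k-E_k'\|_\diamond$.

**Theorem 2.1** *For any two sequential models,*
$$|S(\omega')-S(\omega)|\le\eta_0\log b+g(\eta_0)+\sum_{k=1}^n\Big(2(\varepsilon_k+\eta_{k-1})\log(bd)+g(\varepsilon_k)\Big).$$

**Proof:** Apply Lemma 1.1 to each difference in (2.1), and use $|\mathrm{tr}(\Delta_{k-1}v_k)|\le\|\Delta_{k-1}\|_1\|v_k\|$. ∎

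For stationary models we have $\varepsilon_k\le\varepsilon$ and $\eta_k\le\eta$. Dividing by $n$ and letting $n\to\infty$ proves Theorem 0.1.

A kernel $M$ corresponds to the channel
$$\sigma\mapsto\sum_{i,a,j}\langle i|\sigma|i\rangle\, M(i,a,j)\,|a,j\rangle\langle a,j|.$$
For classical models the bound can be expressed through the joint law of a single step.

**Corollary 2.1** *Let $(M,\pi)$ and $(M',\pi')$ be classical stationary models. Let $\delta$ be the total variation distance between their laws of $(X_0,Y_1,X_1)$. Then*
$$|h(M,\pi)-h(M',\pi')|\le6\delta\log(bd)+g(2\delta).$$

**Proof:** We have $\eta_k\le\delta$. By the triangle inequality,
$$\varepsilon_k\le\tfrac12\sum_{i,a,j}\pi'(i)\,|M'(i,a,j)-M(i,a,j)|\le\delta+\eta_0\le2\delta .$$
Apply Theorem 2.1. ∎

**Lemma 2.1** *Let $E_t$ be a family of linear maps which is real analytic near $t=0$. Suppose that, for small $t>0$, $E_t$ is a channel and $\mathrm{tr}_A\circ E_t$ has a unique fixed state $\rho_t$. Then $\rho_t$ extends analytically to $t=0$, and*
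$$s(E_t,\rho_t)=s(E_0,\rho_0)+O(t\log(1/t)).$$

**Proof:** The fixed space of a channel is spanned by its fixed states. So $\rho_t$ is the unique solution of the linear system $\mathrm{tr}_AE_t(x)=x$, $\mathrm{tr}\,x=1$. By Cramer's rule its entries are quotients of analytic functions. They are bounded, so they have no pole at $0$. Now apply Theorem 0.1. ∎

### 2.3 Sharpness

a) Take $b=1$, and compare a constant sequence with independent Bernoulli variables of parameter $\varepsilon$. The difference of entropies is $H_2(\varepsilon)\sim\varepsilon\log(1/\varepsilon)$.

b) Let the memory be a queue of $r$ qubits, so that $b=2^r$, and let $d=4$. The channel $E$ creates a maximally entangled pair of qubits. It emits one half together with the oldest qubit of the queue, and stores the other half. Take $\rho=\mathbf 1/b$. As $E$ is isometric, $S(\omega_n)\le2\log b$, and so $s(E,\rho)=0$.

Let $E'$ first replace the memory by $\mathbf 1/b$ with probability $\varepsilon$, and then apply $E$. Then $\rho$ is still stationary, and $\frac12\|E-E'\|_\diamond\le\varepsilon$. Given the replacement times, the output is a product of intact pairs and maximally mixed qubits. Each pair is broken with probability $1-(1-\varepsilon)^r$. By concavity,
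$$s(E',\rho)\ge2\log2\cdot\big(1-(1-\varepsilon)^r\big).$$
For $\varepsilon=r^{-2}$, $\eta=0$ and $r\to\infty$, both sides of Theorem 0.1 are therefore asymptotic to $2\varepsilon\log b$.

c) Take two hidden states which never change, one emitting a fixed letter and the other a uniform letter. Moving mass $\eta$ from the first to the second changes the entropy rate by $\eta\log d$, with $\varepsilon=0$.

**Remark:** Consider the stationary binary Markov chains which flip with probabilities $t$ and $2t$. Their probabilities of the event $X_0=X_{\lfloor1/t\rfloor}$ have different limits as $t\to0$. Their Ornstein distance thus stays away from zero, although $\varepsilon=t$ and $\eta=0$.

## 3 Hidden Markov chains

### 3.1 Singularity of output laws

We write $Y_k^l=Y_k\cdots Y_l$. For a probability measure $\nu$ and a finite measure $\mu$ on a sequence space, let $D(\nu\|\mu)=\int\log(d\nu/d\mu)\,d\nu$, with value $+\infty$ unless $\nu\ll\mu$. This is convex in $\nu$ and decreasing in $\mu$, and it is the increasing limit of its values on finite windows.

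Recall also that the ratio of the $\mu$-mass to the $\nu$-mass of the observed window converges $\nu$-almost surely to a finite limit. This limit vanishes with probability equal to the mass of the part of $\nu$ which is singular with respect to $\mu$.

Fix any kernel $M$. For a nonnegative vector $\alpha$ on $\mathcal S$ and a word $w=a_1\cdots a_n$, put
$$\alpha(w,j)=\sum_{i_0,\dots,i_{n-1}}\alpha(i_0)M(i_0,a_1,i_1)\cdots M(i_{n-1},a_n,j).$$
Put $P_\alpha=\sum_i\alpha(i)P_i$, and $P_U=\sum_{i\in U}P_i$ for $U\subset\mathcal S$. An *$M$-path* is a path all of whose transitions have positive probability under $M$. Let $U\cdot w$ be the set of endpoints of the $M$-paths which start in $U$ and emit $w$.

Let $q(j,U)$ be the mass of the part of $P_j$ which is singular with respect to $P_U$.

**Definition 3.1** *The pair $(j,U)$ is called singular if $q(j,U)=1$, and close if $D(P_j\|P_U)<\infty$.*

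A close pair remains close when $U$ is enlarged. The first part of the next lemma is closely related to results of Kiefer and Sistla [13] and of Darwin and Kiefer [6]. We give a full proof.

**Lemma 3.1** (i) *Let $\alpha$ be a nonnegative vector and $\beta$ a probability vector. Run the chain from $\beta$, and let $Z_\infty$ be the limit of $Z_n=P_\alpha(Y_1^n)/P_\beta(Y_1^n)$. There are $C,\kappa>0$ such that, for all $n$,*
$$\Pr(Z_\infty=0,\ Z_n>e^{-\kappa n})\le Ce^{-\kappa n}.$$

(ii) *If $(j,U)$ is not singular, there is an $M$-path from $j$ to some $j'$, emitting some word $w$, such that $(j',U\cdot w)$ is close.*

**Proof:** Put $U_n=(\mathrm{supp}\,\alpha)\cdot Y_1^n$. Then $(X_n,U_n)$ is a finite Markov chain. Condition on the path up to time $n$, with output $w$. Let $W_i$ be the limiting likelihood ratio of $P_i$ to $P_{X_n}$ along the later outputs. Then
$$Z_\infty=\frac{\sum_i\alpha(w,i)W_i}{\sum_i\beta(w,i)W_i}.$$
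The denominator is positive, since $W_{X_n}=1$. So the conditional probability of $Z_\infty=0$ is $q(X_n,U_n)$, and this converges to the indicator of that event. Starting the chain at a recurrent pair, we see that $q$ is identically $0$ or identically $1$ on each recurrent class.

**First Step:** We prove (i). Let $\theta_n$ be the maximum of $\sum_{|w|=n}\sqrt{P_i(w)P_j(w)}$ over the pairs with $P_i\perp P_j$, or $0$ if there is no such pair. Then $\theta_n\to0$.

If $P_i\perp P_j$, and if $i',j'$ are reached from $i,j$ by $M$-paths with the same output, then $P_{i'}\perp P_{j'}$. Splitting words in two, and using the subadditivity of the square root and the Cauchy–Schwarz inequality, we obtain $\theta_{n+l}\le b\,\theta_n\theta_l$. Hence $\theta_n$ decays exponentially.

Let $k=\lfloor n/2\rfloor$. Since $P_\beta(ww')\ge\beta(w,j)P_j(w')$, the same splitting gives
$$\mathbf E\big[\sqrt{Z_n}\,;\ (X_k,U_k)\text{ singular}\big]\le\theta_{n-k}\sum_{|w|=k}\sum_{i,j}\sqrt{\alpha(w,i)\beta(w,j)}\le C\theta_{n-k}.$$
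Outside an event of exponentially small probability, $(X_k,U_k)$ is recurrent. In that case it is almost surely singular on the event $Z_\infty=0$. Markov's inequality now gives (i) for small $\kappa$.

**Second Step:** We prove (ii). Start the chain of pairs at $(j,U)$. As $q(j,U)<1$, it can reach a recurrent class $\mathcal C$ on which $q=0$. For $(i,V)\in\mathcal C$, put
$$k_n(i,V)=\mathbf E_i\log\frac{P_i(Y_1^n)}{P_V(Y_1^n)}.$$
The logarithm is $O(n)$ uniformly. It has a finite limit almost surely, because $P_i\ll P_V$. By bounded convergence, $k_n(i,V)/n\to0$.

For a word $w$ of length $n$ and any state $i'$, we have
$$P_i(ww')\ge\Pr\nolimits_i(Y_1^n=w,\ X_n=i')\,P_{i'}(w'),\qquad P_V(ww')\le P_V(w)\,P_{V\cdot w}(w').$$
Take $i'=X_n$ and average. Since $H(X_n|Y_1^n)\le\log b$, this gives
$$k_{n+l}(i,V)\ge k_n(i,V)-\log b+\min_{\mathcal C}k_l .$$
Thus $\min_{\mathcal C}k_n-\log b$ is superadditive and $o(n)$, so it is never positive. Some pair in $\mathcal C$ therefore satisfies $k_n\le\log b$ for infinitely many $n$. This pair is close. ∎

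### 3.2 Reduction to a single transition

From now on we assume (0.1), and $t$ is small. The letters $C$ and $\kappa$ denote positive constants which depend only on the family.

The rows of $\dot M$ sum to zero, and $\dot M\ge0$ wherever $M=0$. We can therefore fix $\Lambda>0$ such that $K=M+\dot M/\Lambda$ is a kernel. With $\lambda=\Lambda t$,
$$M_t=(1-\lambda)M+\lambda K+O(t^2).$$

Consider the following experiment. The steps $n\le-1$ follow the stationary model $(M_t,\pi_t)$. An independent bit $F$ equals $1$ with probability $\lambda$. Step $0$ uses $K$ if $F=1$, and $M$ if $F=0$. All later steps use $M$. Let $\mu_t$ and $\nu_t$ be the laws of $(Y_n)_{n\in\mathbf Z}$ given $F=0$ and $F=1$ respectively, and put
$$\bar\mu_t=(1-\lambda)\mu_t+\lambda\nu_t .$$
The two conditional experiments also make sense at $t=0$, where $\mu_0=P$.

**Proposition 3.1** *We have $h(M_t,\pi_t)-h(M,\pi)=\lambda D(\nu_t\|\bar\mu_t)+O(t)$.*

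**Proof:** Apply (2.1) with $(M,\pi)$ as the first model and $(M_t,\pi_t)$ as the second. Each term $\mathrm{tr}(\Delta_{k-1}v_k)$ is $O(t)$.

Let $\tau_k$ be defined like $\sigma_k$, but with $K$ at the last step. By Lemma 1.1, replacing $\sigma_k'$ by $(1-\lambda)\sigma_k+\lambda\tau_k$ changes $\Phi_k$ by $O(t^2\log(1/t))$. The states $\sigma_k$ and $\tau_k$ have the same marginal on $R_k$, so
$$\Phi_k\big((1-\lambda)\sigma_k+\lambda\tau_k\big)=(1-\lambda)\Phi_k(\sigma_k)+\lambda\Phi_k(\tau_k)+I(F;Y_{1-k}^{n-k}).$$
Since $\Phi_k$ is bounded, we get
$$\Phi_k(\sigma_k')-\Phi_k(\sigma_k)=I(F;Y_{1-k}^{n-k})+O(t),$$
uniformly in $k$ and $n$. As $n\to\infty$, the average of these mutual informations over $k$ tends to
$$I(F;Y_{-\infty}^{\infty})=(1-\lambda)D(\mu_t\|\bar\mu_t)+\lambda D(\nu_t\|\bar\mu_t).$$
The first term lies in $[0,\lambda]$, because $\bar\mu_t\ge(1-\lambda)\mu_t$. ∎

### 3.3 Proof of Theorem 0.2

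Let $\gamma$ be the mass of the part of $\nu_0$ which is singular with respect to $P$. The transitions with $M(i,a,j)>0$ contribute absolutely continuous measures to $\nu_0$. The others contribute $\Theta/\Lambda$. Hence $c=\Lambda\gamma$, and it remains to prove
$$D(\nu_t\|\bar\mu_t)=\gamma\log(1/t)+O(1).\tag{3.1}$$

Put $L=\lceil(\log t)^2\rceil$. We will use the following consequence of (0.1).

**(Win)** *Given $F=1$, the law of the path from $X_{-L-1}$ to $X_L$, outputs included, differs from its value at $t=0$ by $O(Lt)$ in total variation.*

**Fact 1.** $D(\nu_t\|\bar\mu_t)\ge\gamma\log(1/t)-O(1)$.

**Proof:** At $t=0$, the pairs $(Y_{-n},Y_n)$, for $n\ge1$, are emitted by a hidden Markov chain on $(\mathrm{supp}\,\pi)\times\mathcal S$. Its kernel is the product of the time reversal of $M$ and of $M$. On the event $Y_0=a$, the measures $P$ and $\nu_0$ correspond to the initial vectors $\pi(i)M(i,a,j)$ and $\pi(i)K(i,a,j)$. So Lemma 3.1(i) applies to
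$$Z_l=P(Y_{-l}^l)/\nu_0(Y_{-l}^l).$$
We have $\nu_0(Z_\infty=0)=\gamma$.

Let $\mathcal B_l$ be the event $P(Y_{-l}^l)\le e^{-\kappa l}\nu_0(Y_{-l}^l)$, with $\kappa$ as in the lemma. Clearly $P(\mathcal B_l)\le e^{-\kappa l}$. Let $N$ be the least nonnegative integer such that $\mathcal B_l$ holds for all $l\ge N$, with $N=\infty$ if there is none. By the lemma,
$$\nu_0(Z_\infty=0,\ N>k)\le Ce^{-\kappa k}.\tag{3.2}$$
For $0\le k\le L$, put $\mathcal E_k=\bigcap_{k\le l\le L}\mathcal B_l$. We claim that
$$\mu_t(\mathcal E_k)\le C(k+1)t .\tag{3.3}$$

Call a transition $(i,a,j)$ *ordinary* if $\pi(i)M(i,a,j)>0$. Each past step fails to be ordinary with probability $O(t)$. On ordinary transitions we have $M_t\le(1+Ct)M$, and $(1+Ct)^L$ is bounded. Let $-r$ be the last non-ordinary step in $[-L,-1]$. There are three cases.

- The values $r\le k+1$ have total probability at most $C(k+1)t$.
- If $k+1<r\le L$, then $X_{-r}\in\mathrm{supp}\,\pi$, and $\mathcal E_k$ implies $\mathcal B_{r-1}$. By the Markov property at $X_{-r}$, this value of $r$ contributes at most $Ct\,P(\mathcal B_{r-1})\le Cte^{-\kappa r}$.
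- If all the steps in $[-L,-1]$ are ordinary, the contribution is at most $CP(\mathcal B_L)\le Ct$.

This proves (3.3). As $\lambda=O(t)$, the same bound holds for $\bar\mu_t$. Now put
$$\varphi=\log\Big(1+\sum_{k=0}^L\frac{\mathbf 1_{\mathcal E_k}}{(k+1)^3\,t}\Big).$$
Then $\int e^\varphi\, d\bar\mu_t=O(1)$. Jensen's inequality gives
$$D(\nu_t\|\bar\mu_t)\ge\int\varphi\,d\nu_t-\log\int e^\varphi\, d\bar\mu_t .$$
Since $0\le\varphi\le C\log(1/t)$, (Win) allows us to replace $\nu_t$ by $\nu_0$ in the first integral, with error $o(1)$. If $N\le L$, then $\varphi\ge\log(1/t)-3\log(N+1)$. Integrating over $\{Z_\infty=0,\ N\le L\}$ and using (3.2), we obtain
$$\int\varphi\,d\nu_0\ge\gamma\log(1/t)-O(1).\qquad∎$$

For the upper bound, we look for a window in which the output has another explanation, using only transitions of $M$. In the experiment with $F=1$, put
$$U_l=\{X_{-l-1}\}\cdot Y_{-l}^l .$$
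Let $G$ be the least $l\ge0$ such that $X_{-l-1}\in\mathrm{supp}\,\pi$ and $(X_l,U_l)$ is close. Put $G=\infty$ if there is no such $l$.

**Fact 2.** *At $t=0$, we have $\Pr(l<G<\infty)\le Ce^{-\kappa l}$ and $\Pr(G=\infty)\le\gamma$.*

**Proof:** The triple formed by $X_{-l-1}$, $X_l$ and the map $U\mapsto U\cdot Y_{-l}^l$ is a finite Markov chain indexed by $l$. Since $G$ is a hitting time for this chain, the first assertion follows.

The actual past is an $M$-path in $\mathrm{supp}\,\pi$, so $U_{l+k}\supset U_l\cdot Y_{l+1}^{l+k}$. Suppose that $(X_l,U_l)$ is not singular. By Lemma 3.1(ii), the conditional probability of $G<\infty$, given the path from $X_{-l-1}$ to $X_l$, is then at least a fixed positive constant. By Lévy's zero-one law, on $\{G=\infty\}$ the pair is almost surely singular for all large $l$. Thus
$$\Pr(G=\infty)\le\liminf_{l}\Pr\big((X_l,U_l)\text{ singular}\big).\tag{3.4}$$

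Put $K_i=\sum_{a,j}K(i,a,j)\,\delta_a\otimes P_j$. For a probability vector $f$, let $\chi_i(f)$ be the mass of the part of $K_i$ which is singular with respect to $P_f$, and put
$$\chi(f)=\sum_if(i)\chi_i(f).$$
The number $\chi_i(f)$ depends only on the support of $f$, and does not increase when this support grows. So $\chi$ is upper semicontinuous.

Let $f$, $f_l$ and $f^l$ be the conditional laws of $X_{-1}$ given $Y_{-\infty}^{-1}$, given $Y_{-l}^{-1}$, and given $(X_{-l-1},Y_{-l}^{-1})$ respectively. The measures $P$ and $\nu_0$ have the same marginal on the past. Their conditional laws of $Y_0^\infty$ are $P_f$ and $\sum_if(i)K_i$. Hence
$$\mathbf E\chi(f)=\gamma .$$

Now condition on $(X_{-l-1},Y_{-l}^{-1})$. On the event that $(X_l,U_l)$ is singular, the law of $Y_0^\infty$ is a finite combination of measures $\delta_w\otimes P_j$. Each of these is singular with respect to $P_{f^l}$, because the restriction of $P_{f^l}$ to the cylinder $w$ is a combination of the $\delta_w\otimes P_i$ with $i\in U_l$. Therefore
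$$\Pr\big((X_l,U_l)\text{ singular}\big)\le\mathbf E\chi(f^l).\tag{3.5}$$

By the Markov property, $f^l$ is also the conditional law given all past outputs and all $X_n$ with $n\le-l-1$. It is thus a reverse martingale. It converges almost surely to some $f^*$, with $\mathbf E[f^*|Y_{-\infty}^{-1}]=f$. Also $f_l\to f$.

It may happen that $f^*\ne f$ (cf. [3], [12]). However, the two vectors predict the same outputs. Indeed, in the stationary model $(M,\pi)$ and for fixed $k$,
$$I(X_0;Y_{l+1}^{l+k}|Y_1^l)=I(X_0;Y_1^{l+k})-I(X_0;Y_1^l)\longrightarrow0,$$
because $I(X_0;Y_1^l)$ increases with $l$ and is at most $\log b$. The left side is the expected relative entropy of $P_{f^l}$ with respect to $P_{f_l}$ on the first $k$ letters. Pinsker's inequality, for every $k$, gives $P_{f^*}=P_f$ almost surely.

So $\chi_i(f^*)=\chi_i(f)$, and
$$\limsup_l\mathbf E\chi(f^l)\le\mathbf E\chi(f^*)=\mathbf E\sum_if^*(i)\chi_i(f)=\mathbf E\chi(f)=\gamma .$$
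We conclude by (3.4) and (3.5). ∎

**Fact 3.** $D(\nu_t\|\bar\mu_t)\le\gamma\log(1/t)+O(1)$.

**Proof:** We partition the experiment with $F=1$ into the event $\{G>L\}$ and the events
$$\{G=l,\ X_{-l-1}=i,\ Y_{-l}^l=w,\ X_l=j\},\qquad l\le L .$$
An event of the second kind depends only on the path from $X_{-l-1}$ to $X_l$. Given this event, the output has law $P^-_{t,i}\otimes\delta_w\otimes P_j$, where $P^-_{t,i}$ is the analogue of $P_i^-$ for $(M_t,\pi_t)$.

Put $U=\{i\}\cdot w$. The number $\pi_t(i)$ is bounded below, and so is $M_t$ on the transitions where $M>0$. Hence
$$\bar\mu_t\ge e^{-C(l+1)}\;P^-_{t,i}\otimes\delta_w\otimes P_U .$$
The pair $(j,U)$ is close, and there are only finitely many pairs. So the relative entropy of this conditional law with respect to $\bar\mu_t$ is at most $C(l+1)$.

Let $p=\Pr(G>L)$. If $p>0$, the conditional law given $G>L$ is at most $\bar\mu_t/(\lambda p)$. By convexity,
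$$D(\nu_t\|\bar\mu_t)\le C\,\mathbf E[G+1\,;\ G\le L]+p\log\frac1{\lambda p}.$$
By Fact 2 and (Win), the expectation is $O(1+L^2t)$, and $p\le\gamma+Ce^{-\kappa L}+CLt$. As $p\log(1/p)\le1$, the result follows. ∎

Facts 1 and 3 give (3.1). Together with Proposition 3.1, this proves Theorem 0.2. ∎

### 3.4 An application to rare transitions

The coefficient $c$ can often be read off from frequencies of words.

**Corollary 3.1** *Assume (0.1), and suppose that:*

- *$\mathcal S$ is a disjoint union of closed irreducible classes for $M$;*
- *the stationary output laws of these classes are pairwise distinct;*
- *every transition with $M=0<\dot M$ joins two different classes.*

*Then*
$$h(M_t,\pi_t)=h(M,\pi)+\Big(\sum_{M(i,a,j)=0}\pi(i)\dot M(i,a,j)\Big)\,t\log(1/t)+O(t).$$

**Proof:** By the ergodic theorem, the limiting frequencies of words to the left and to the right agree $P$-almost everywhere. They differ $\Theta$-almost everywhere. So $\Theta$ is singular with respect to $P$. ∎

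When each class is a single state, this recovers the leading term and the $O(t)$ error in the setting of [17].

**Remarks:** a) A logarithmic singularity can occur even when the hidden chain mixes rapidly and every output word has positive probability. Take $\mathcal S=\mathcal A=\mathbf Z/2$, and let $W_0\ne W_1$ be strictly positive probability vectors on $\mathcal A$. Put
$$M_t(i,a,j)=\begin{cases}(1-t)W_i(a)&\text{if }j=i+a,\\ t\,W_i(a)&\text{otherwise.}\end{cases}$$
At $t=0$, the letters $Y_{n+1}$ with $n\ge0$ and $Y_1+\dots+Y_n=0$ have limiting distribution $W_{X_0}$. So the future outputs determine $X_0$. In the same way the past outputs determine $X_{-1}$. The relation $X_0=X_{-1}+Y_0$ holds $P$-almost everywhere and fails $\Theta$-almost everywhere. Hence $c=1$. Both matrices $M(\cdot,a,\cdot)$ are invertible here, so the rank condition of [11] does not hold.

b) If the output has two components, Theorem 0.1 applies to each of them and to the pair. It therefore gives uniform bounds of the same order for conditional entropy rates and mutual information rates. In the classical case, Theorem 0.2 also gives their $t\log(1/t)$ terms. This covers the information rate of any finite-state channel driven by a hidden Markov source.
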